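\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newenvironment{idea}{\noindent{\em Proof idea.} }{\hfill$\diamond$\medskip}

\newcommand{\ido}{\mathrm{I}\Delta_0}
\newcommand{\php}{\mathrm{PHP}}
\newcommand{\paste}{\mathrm{Paste}}
\newcommand{\search}{\mbox{\sc Search}}
\newcommand{\cla}{\mbox{\bf CLA11}}

\title{Amplitude cannot be traded for alternation:\\ the bounded consequences of growth axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Theories of bounded arithmetic and of clarithmetic limit the {\em amplitude} of their constructions, that is, the length of the numbers they may produce. This length is linear for $\ido$ and polynomial for $\ido+\Omega_1$. It is an old open question whether the longer numbers help in proving statements about the shorter ones, i.e., whether the second theory has more $\Pi_1$ consequences than the first. We settle the relativized form of this question: $\ido(\alpha)+\Omega_1$ is not $\Pi_1(\alpha)$-conservative over $\ido(\alpha)$, even when the latter is given the pigeonhole principle for all bounded formulas. The same holds for any two well-behaved growth axioms $x\mapsto x^{f(x)}$ and $x\mapsto x^{g(x)}$ up to $\Omega_1$ such that $g$ is not bounded by a power of $f$. The separating sentence expresses that a grid of commuting squares commutes. On a $k\times k$ grid of $n$-element sets it has tree-like resolution proofs of size $n^{O(k^2)}$, while for large $n$ its depth-$d$ Frege proofs, with pigeonhole axioms allowed, need size $n^{k^{\varepsilon}-2}$, where $\varepsilon>0$ depends only on $d$.
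\end{abstract}

\tableofcontents

\section{Getting started}

Japaridze's scheme $\cla$ \cite{JapI,JapII} is governed by three bounds: one on time, one on space, and one on {\em amplitude}, the length of the numbers that a strategy may produce. Linear, quasilinear and polynomial amplitude are among its standard settings. The theoretical goal that \cite{JapI,Jap26} set for such a family of theories is shared with bounded arithmetic: to prove that the theories differ. This paper pursues that goal for amplitude. It does so in bounded arithmetic, where the bounds constrain classical induction as well. No knowledge of computability logic is needed.

There is a cheap way to tell two amplitudes apart: one of them makes $x^{|x|}$ total and the other does not. (Here $|x|$ is the binary length of $x$.) The substantial question is whether large numbers help to prove statements that only speak about small ones. Let $\Omega_1$ assert that $x^{|x|}$ is total. For linear and polynomial amplitude the question reads:

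\begin{quote}{\em Does $\ido+\Omega_1$ prove a $\Pi_1$ sentence that $\ido$ does not prove?}\end{quote}

\noindent It has been open since the work of Paris and Wilkie; see \cite{WP87} and \cite[Chapter V]{HP93}. As far as we know, it has also been open for the relativized theories. Our purpose is to answer it in the relativized case.

Extend the language of arithmetic by a unary predicate $\alpha$, about which nothing is assumed. The theory $\ido(\alpha)$ has induction for all bounded formulas of this language. A {\bf $\Pi_1(\alpha)$ sentence} is the universal closure of such a formula. The scheme $\php$ says, for every bounded formula $R(x,y)$ with parameters and every $M$, that it is impossible for each $x\leq M$ to be related to some $y<M$ while no $y<M$ is related to two different $x\leq M$.

An {\bf exponent} is a function $f$ with a $\Delta_0$ graph that meets two conditions. First, $\ido$ proves that $f$ is total and nondecreasing and that $2\leq f(x)\leq |x|+2$. Second, for some number $c$, the inequality $f(x^{f(x)})\leq f(x)^c$ is true for all $x$. We write $\Omega[f]$ for the axiom $\forall x\exists y\,(y=x^{f(x)})$. The exponents
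\[2,\qquad ||x||+2,\qquad |x|+2\]
give linear, quasilinear and polynomial amplitude. For the first of them $\Omega[f]$ is provable in $\ido$, and for the last it is equivalent to $\Omega_1$.

\begin{thm}\label{main}
Let $f$ and $g$ be exponents.
\begin{enumerate}[label=\arabic*.]
\item If $\ido$ proves $\forall x\,\bigl(g(x)\leq f(x)^c\bigr)$ for some number $c$, then $\ido+\Omega[f]$ proves $\Omega[g]$.
\item If there is no number $c$ for which $\forall x\,\bigl(g(x)\leq f(x)^c\bigr)$ is true, then some $\Pi_1(\alpha)$ sentence is provable in $\ido(\alpha)+\Omega[g]$ but not in $\ido(\alpha)+\php+\Omega[f]$.
\end{enumerate}
\end{thm}

\begin{cor}
$\ido(\alpha)+\Omega_1$ is not $\Pi_1(\alpha)$-conservative over $\ido(\alpha)$, nor over $\ido(\alpha)+\php$. The $\Pi_1(\alpha)$ consequences of the theories of linear, quasilinear and polynomial amplitude form a strictly increasing chain.
\end{cor}

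Clause 1 is easy and only shows that clause 2 is sharp. Clause 2 will be derived in Section \ref{ssep} from Theorems \ref{upper} and \ref{lower}, which give an upper and a lower bound for one combinatorial principle.

Several earlier results come close. Ajtai \cite{Ajt94} showed that $\ido(\alpha)$ does not prove $\php$, but $\ido(\alpha)+\Omega_1$ does not prove it either \cite{KPW95,PBI93}. The usual candidate for a separating sentence has been the weak pigeonhole principle. It is provable with $\Omega_1$ \cite{PWW88}, and its status in $\ido(\alpha)$ is unknown. Impagliazzo and Kraj\'{\i}\v{c}ek \cite{IK02}, and Buresh-Oppenheim, Beame, Pitassi, Raz and Sabharwal \cite{BBPRS04}, give, for each depth $d$, formulas with quasipolynomial-size bounded-depth proofs but no polynomial-size proofs of depth $d$. Those formulas depend on $d$. They therefore separate $\Omega_1$ from each fragment of $\ido(\alpha)$, but not from the whole theory. For that one needs a single family, with quasipolynomial-size proofs of fixed depth, that defeats all depths. The companion problem, in which the amplitude is fixed and the number of quantifier alternations varies, is discussed in \cite{KT22,Tha24}.

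Our proof borrows several tools. Evaluating formulas by decision trees is the method of \cite{Ajt94,KPW95}. Restrictions that freeze whole paths through layers of permutations were used for circuit lower bounds in \cite{Ajt89,BIP98}. The decoding argument of Appendix \ref{app} descends from Razborov's proof of the switching lemma \cite{Raz95}, in a form close to Kelley's \cite{Kel21}. Cutting a grid at a variable offset is Baker's device \cite{Bak94}. A fault that can be moved out of sight goes back to Tseitin \cite{Tse68}, and we use it to obtain consistent local distributions in the style of Sherali and Adams \cite{SA90}.

\section{Provability of pasting}\label{spaste}

We write $[n]=\{0,\ldots,n-1\}$, and logarithms are binary. Fix $k\geq 2$. The {\bf grid} is the set $V=\{0,\ldots,k\}^2$. The vertex $(i,j)$ lies in column $i$ and row $j$, and vertices at distance $1$ are {\bf neighbors}. The {\bf border} is the cycle formed by the $4k$ outer vertices, oriented counterclockwise. The successor of a border vertex $u$ is $u^+$. We put $o=(0,0)$, so that $o^+=(1,0)$.

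An {\bf instance of order $n$}, where $n\geq2$, consists of a function $p_{uv}:[n]\to[n]$ for every ordered pair $u,v$ of neighbors, and a function $c_u:[n]\to\{0,1\}$ for every border vertex $u$. A {\bf point} is a pair $(u,x)\in V\times[n]$, and $x$ is its {\bf name}. The point has a {\bf pointer} to $(v,p_{uv}(x))$ for each neighbor $v$ of $u$. If $u$ is on the border, the point also has the {\bf color} $c_u(x)$. The pointers and the color of a point make up its {\bf record}.

The point $(u,x)$ is {\bf faulty} iff one of the following conditions fails.
\begin{enumerate}[label={\bf(C\arabic*)}]
\item $p_{vu}(p_{uv}(x))=x$ for every neighbor $v$ of $u$.
\item $p_{vv'}(p_{uv}(x))=p_{u'v'}(p_{uu'}(x))$ whenever $u,v,v',u'$, in this cyclic order, are the corners of a unit square.
\item If $u$ is on the border, then the colors $c_u(x)$ and $c_{u^+}(p_{uu^+}(x))$ are different when $u=o$ and $x<2$, and equal in all other cases.
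\end{enumerate}
The {\bf pasting principle} says that every instance has a faulty point.

Let $Q$ be a rectangle of vertices and let $u\in Q$. The {\bf trace} of the point $(u,x)$ over $Q$ is the function $P:Q\to[n]$ obtained by starting from $P(u)=x$ and following pointers, first along the row of $u$, and then from that row along each column. We identify $P$ with the set of points $(v,P(v))$.

\begin{lem}\label{trace}
If no point of a trace $P$ over $Q$ is faulty, then $p_{vv'}(P(v))=P(v')$ for all neighbors $v,v'\in Q$.
\end{lem}

\begin{proof}
The equation holds for the edges that were followed, and by (C1) it holds for them in both directions. This covers the vertical edges and the horizontal edges of the starting row. For the other horizontal edges, use induction on the distance from that row. Suppose the equation holds for the horizontal neighbors $v,v'$, and let $t,t'$ be the vertices next to them in the following row. By (C2),
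\[p_{tt'}(P(t))=p_{tt'}(p_{vt}(P(v)))=p_{v't'}(p_{vv'}(P(v)))=P(t').\qedhere\]
\end{proof}

The pasting principle follows. If the trace of $(o,0)$ over $V$ had no faulty point, then, by Lemma \ref{trace} and (C3), its color would change exactly once on a round trip along the border.

The CNF $\paste(n,k)$ denies the principle. Its variables are $P_{uv}(x,y)$, meaning $p_{uv}(x)=y$, and $C_u(x)$, meaning $c_u(x)=1$. The following clauses {\bf belong} to the point $(u,x)$:
\[\begin{array}{ll}
\bigvee_{y}P_{uv}(x,y), & \neg P_{uv}(x,y)\vee\neg P_{uv}(x,y')\quad(y\neq y'),\\[3pt]
\neg P_{uv}(x,y)\vee P_{vu}(y,x),\quad & \neg P_{uv}(x,y)\vee\neg P_{vv'}(y,z)\vee\neg P_{uu'}(x,y')\vee P_{u'v'}(y',z),\\[3pt]
\neg P_{uu^+}(x,y)\vee\neg C_u(x)\vee L,\quad & \neg P_{uu^+}(x,y)\vee C_u(x)\vee\neg L.
\end{array}\]
The vertices here range as in (C1)--(C3). The literal $L$ is $\neg C_{u^+}(y)$ if $u=o$ and $x<2$, and $C_{u^+}(y)$ otherwise. The size of the CNF is $O(k^2n^4)$.

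An instance gives a truth value to each variable, and that value is read from the record of one point. A clause depends on the records of at most three points, among them the point to which it belongs. A point is faulty iff some clause belonging to it is false.

Code the variables by numbers, using a polynomial pairing function, so that $\alpha$ becomes a truth assignment. For an exponent $g$, let $\paste[g]$ be the $\Pi_1(\alpha)$ sentence
\begin{quote}{\em For every $n\geq2$, the assignment $\alpha$ falsifies a clause of $\paste(n,g(n))$.}\end{quote}

\begin{thm}\label{upper}\hfill
\begin{enumerate}[label=\arabic*.]
\item $\paste(n,k)$ has a tree-like resolution refutation of size $n^{O(k^2)}$.
\item For every exponent $g$, the theory $\ido(\alpha)+\Omega[g]$ proves $\paste[g]$.
\end{enumerate}
\end{thm}

\begin{proof}
1. It suffices to give a Boolean decision tree of this size that finds a false clause. To read a record, the tree queries all variables of the point, stopping as soon as one of the clauses in the first row above is falsified. Each reading multiplies the number of leaves by $n^{O(1)}$. The tree reads the records of the points in the trace of $(o,0)$ over $V$, and of the points to which these have pointers. That makes at most $5(k+1)^2$ records, and they reveal a false clause.

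2. Argue in the theory. Let $k=g(n)$, and suppose that $\alpha$ satisfies $\paste(n,k)$. Then $\alpha$ defines an instance without faulty points. Since $g(n^k)\geq k$, two applications of $\Omega[g]$ show that $n^{k^2}$ exists, and hence so does $n^{(k+1)^2}$. This number bounds the base-$n$ codes of all sequences of at most $(k+1)^2$ names. Bounded induction on the length of such a sequence gives a code for the trace of $(o,0)$ over $V$. With that code as a parameter, the proof of Lemma \ref{trace} and the round trip along the border are two more bounded inductions. They end in a contradiction.
\end{proof}

\section{Patches, safety, restrictions and evaluations}\label{sterm}

This section prepares the vocabulary of the lower bound.

A {\bf patch} over a rectangle $Q$ assigns a name $P(u)$ to each $u\in Q$, and a color to each border vertex in $Q$. Its points are the pairs $(u,P(u))$. It is {\bf plain} iff all of its colors are equal. An instance {\bf contains} the patch iff $p_{uv}(P(u))=P(v)$ for all neighbors $u,v\in Q$, and the points of the patch have the assigned colors. Two patches over the same rectangle that are contained in the same instance are equal or disjoint.

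A point is {\bf $r$-safe} in an instance iff no faulty point can be reached from it by following at most $r$ pointers.

\begin{lem}\label{fill}
Let $Q$ be a rectangle with at most $q\leq k$ vertices on each side, let $u\in Q$, and let $(u,x)$ be $2q$-safe. Then the trace of $(u,x)$ over $Q$, with its colors, is a patch contained in the instance. This patch is plain unless it passes through $(o,0)$ or $(o,1)$.
\end{lem}

\begin{proof}
Every point of the trace is reached in at most $2q$ steps, so Lemma \ref{trace} applies. The rectangle cannot meet two opposite sides of the grid. Hence its border vertices, if there are any, form a path in the border, and (C3) applies along that path.
\end{proof}

From now on a {\bf tree} is a decision tree that queries points and receives their records. It is {\bf $r$-clean} on an instance iff every point that it queries on that instance is $r$-safe.

Let $2\leq m\leq n$. A {\bf restriction} $\sigma$ from order $n$ to order $m$ consists of a permutation $\pi_u$ of $[n]$ for each $u\in V$, and a color $b_s$ for each $s\in[n]$. The {\bf sheet with label $s$} is the patch over $V$ that has the names $\pi_u(s)$ and the color $b_s$ throughout. The sheets with labels $s\geq m$, and their points, are {\bf frozen}. All other points are {\bf free}. The restriction is {\bf proper} iff $\pi_o(0)=0$ and $\pi_o(1)=1$.

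A restriction turns an instance $B$ of order $m$ into an instance $\sigma(B)$ of order $n$. This instance contains the frozen sheets, and on the free points it is the copy of $B$ under the correspondence $(u,s)\mapsto(u,\pi_u(s))$. If $\sigma$ is proper, then, for every $r$, all frozen points are $r$-safe in $\sigma(B)$, and a free point is $r$-safe in $\sigma(B)$ iff its counterpart is $r$-safe in $B$.

A tree $T$ for instances of order $n$ gives a tree $T^\sigma$ for instances of order $m$. On $B$, this tree simulates $T$ on $\sigma(B)$, skipping the queries to frozen points. Its depth is at most that of $T$. If $\sigma$ is proper, then $T^\sigma$ is $r$-clean on $B$ iff $T$ is $r$-clean on $\sigma(B)$. Performing two proper restrictions in succession amounts to performing a single proper restriction.

{\bf Formulas} are built from literals by conjunctions and disjunctions of indexed families of any finite size, the empty ones serving as truth constants. Negation is defined by De Morgan's laws. The {\bf depth} of a formula is the maximal number of nested connectives. A {\bf line} is a finite set of formulas, read as a disjunction. The {\bf axioms} are the clauses of $\paste(n,k)$, the lines $\{X,\neg X\}$ for variables $X$, and the {\bf pigeonhole axioms}
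\begin{equation}\label{phpax}
\Bigl\{\bigwedge_{y<M}\neg R_{xy}\ :\ x\leq M\Bigr\}\ \cup\ \bigl\{R_{xy}\wedge R_{x'y}\ :\ x<x'\leq M,\ y<M\bigr\},
\end{equation}
where the $R_{xy}$ are any formulas. The rules are weakening, which passes from a line to a superset, and
\[\frac{\Gamma,\varphi_i}{\Gamma,\bigvee_j\varphi_j}\qquad\qquad
\frac{\Gamma,\varphi_i\ \mbox{ for all }i}{\Gamma,\bigwedge_j\varphi_j}\qquad\qquad
\frac{\Gamma,\varphi\qquad\Gamma,\neg\varphi}{\Gamma}\,.\]
A {\bf refutation} is a sequence of lines, each an axiom or obtained from earlier ones by a rule, that ends in the empty line. Its {\bf depth} is the maximal depth of its formulas, and its {\bf size} is its number of symbols. Apart from the additional axioms (\ref{phpax}), this is a standard form of the bounded-depth Frege system.

\begin{defi}\label{eval}
Let $\Phi$ be a set of formulas in the variables of $\paste(n,k)$, closed under subformulas and negation. A {\bf $w$-evaluation of order $m$} for $\Phi$ consists of a proper restriction $\sigma$ from order $n$ to order $m$ and, for each $\varphi\in\Phi$, a tree $T_\varphi$ of depth at most $w$ for instances of order $m$. The tree outputs {\em true} or {\em false}. When $\varphi$ is a disjunction, each output {\em true} also {\bf indicates} the index of a disjunct. We require the following.
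\begin{enumerate}[label={\bf(E\arabic*)}]
\item If $\varphi$ is a literal, then $T_\varphi=T^\sigma$, where $T$ is the one-query tree that computes $\varphi$.
\item $T_{\neg\varphi}$ is $T_\varphi$ with the truth values reversed.
\item Suppose that $\varphi=\bigvee_j\varphi_j$, and that both $T_\varphi$ and $T_{\varphi_i}$ are $w$-clean on $B$. If $T_{\varphi_i}$ outputs {\em true} on $B$, then so does $T_\varphi$. If $T_\varphi$ indicates $i$ on $B$, then $T_{\varphi_i}$ outputs {\em true} on $B$.
\end{enumerate}
\end{defi}

\section{Hardness of pasting}\label{shard}

\begin{thm}\label{lower}
Let $d\geq1$, $\varepsilon=30^{-(d+2)}$, $k\geq2$ and $n\geq 2^{\sqrt k}$. Every depth-$d$ refutation of $\paste(n,k)$ has size greater than $n^{k^\varepsilon-2}$.
\end{thm}

The proof has two halves. In Sections \ref{ssearch} and \ref{sexist} we show that the formulas of a small refutation have an evaluation by trees that are much shallower than the grid is wide. The reason is that a tree which sees only a small piece of a sheet cannot tell it from the many frozen ones. In Sections \ref{shide} and \ref{strue} we show that no refutation has such an evaluation. The reason is that the unavoidable fault can always be placed where the trees do not look.

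\subsection{The procedure \texorpdfstring{$\search$}{Search}}\label{ssearch}

Fix $w\geq2$, put $q=4w+1$, and assume $q\leq k$. Fix an {\bf offset} $c\in[q]$. For every $i\equiv c\pmod q$, {\bf cut} all edges between columns $i$ and $i+1$ and all edges between rows $i$ and $i+1$. The grid falls into rectangles with at most $q$ vertices on each side, which we call {\bf blocks}. A {\bf term} is a set of at most $w$ pairwise disjoint plain patches, each of them over a block.

Consider a restriction $\sigma$ from some order $\ell$ to order $m$, not necessarily proper. An instance $A$ of order $\ell$ is {\bf compatible} with $\sigma$ iff it contains the frozen sheets and its pointers lead from free points only to free points. Every $\sigma(B)$ is compatible with $\sigma$.

To {\bf explore} a point of $A$ means to query the points of its trace over its block. This takes at most $q^2$ queries. The exploration {\bf succeeds} iff the trace is a patch contained in $A$, which can be seen from the records received.

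The following procedure is given a list $\Lambda$ of terms and the frozen sheets of $\sigma$. It runs on a compatible instance $A$, and it keeps a set of {\bf explored patches}, initially empty. At any moment, a patch over a block is {\bf open} iff all of its points are free and none of them lies on an explored patch. It is {\bf possible} iff it is open, or explored, or part of a frozen sheet (with that sheet's color).\medskip

\noindent{\bf Procedure} $\search$:

{\em Step 1}. Take the first term of $\Lambda$ all of whose patches are possible. If there is no such term, output {\em none}.

{\em Step 2}. If the term has no open patch, output the term.

{\em Step 3}. Otherwise explore every point of every open patch of the term. If an exploration fails, output {\em none}. If all succeed, add the resulting patches to the explored ones and return to Step 1.\medskip

One execution of Step 3 makes at most $wq^2$ explorations and $wq^4$ queries, all to free points. It enlarges the set of points that lie on explored patches, so the procedure terminates.

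\begin{lem}\label{correct}\hfill
\begin{enumerate}[label=\arabic*.]
\item If $\search$ outputs a term, then $A$ contains all patches of that term.
\item If $A$ contains all patches of some term of $\Lambda$, and all points queried by $\search$ are $2q$-safe, then $\search$ outputs a term.
\end{enumerate}
\end{lem}

\begin{proof}
Explored patches and parts of frozen sheets are contained in $A$. This gives clause 1. For clause 2, all explorations succeed by Lemma \ref{fill}, so it is enough to see that a patch contained in $A$ is possible at every moment. If the patch has a frozen point, then it is part of a frozen sheet. Otherwise it is equal to or disjoint from each explored patch, so it is explored or open.
\end{proof}

\begin{lem}\label{quick}
Let $h\geq1$, $m\geq hwq^4$ and $\ell\geq(2m)^{2q^5}$. Fix a list $\Lambda$, and choose a restriction $\sigma$ from order $\ell$ to order $m$ uniformly at random. The probability that $\search$ enters Step 3 at least $h$ times on some instance compatible with $\sigma$ is at most $\ell^{-h/2}$.
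\end{lem}

\begin{idea}
The procedure does not know how the free points are arranged into sheets. With probability $m^{-O(hwq^4)}$, they happen to be arranged so that all open patches of the first $h$ terms lie on sheets. Then each of these terms can be recognized as the first one that the sheets satisfy, and it points to a sheet that is not frozen. But guessing such a sheet succeeds only with probability about $1/\ell$. The cuts make sure that an exploration ends, so that its result does not overlap the open patches of later terms.
\end{idea}

Appendix \ref{app} contains the full proof.

\subsection{Small sets of formulas have evaluations}\label{sexist}

Let $\Phi$ be as in Definition \ref{eval}, and let $\Phi_j$ be the set of its formulas of depth at most $j$.

\begin{lem}\label{round}
Let $w\geq2$ and $w'=(4w+1)^9\leq k$. Suppose that $\Phi_j$ has a $w$-evaluation of order $\ell$, where $\ell\geq2^{w'}$ and $|\Phi|\leq\ell^w$. Then $\Phi_{j+1}$ has a $w'$-evaluation of some order $m$ with $m\geq\ell^{1/w'}$ and $|\Phi|\leq m^{w'}$.
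\end{lem}

\begin{proof}
Put $q=4w+1$, $h=10q^2$, $z=\ell^{1/(2q^5)}$ and $m=\lfloor z/2\rfloor$. Since $z\geq2^{q^4/2}$, we have
\[m\geq\sqrt z=\ell^{1/(4q^5)}\geq2^{q^4/4}\geq hwq^4.\]
So the hypotheses of Lemma \ref{quick} hold. The two inequalities claimed for $m$ follow from $4wq^5\leq w'$.

{\em The lists.} A branch of one of the given trees {\bf suits} an offset $c$ iff no edge cut at offset $c$ is incident with the vertex of a point queried on the branch. Each point rules out at most four offsets, so every branch suits some offset. If a branch suits $c$, then the record of each point queried on it is determined by a patch over a block through that point.

An {\bf anchor} for $c$ is a pair of patches over the block containing $o$, one through $(o,0)$ and the other through $(o,1)$. There are at most $(2\ell)^{2q^2}$ anchors.

Let $\varphi=\bigvee_i\varphi_i\in\Phi$ have depth $j+1$, and let $a$ be an anchor for $c$. A term $t$ {\bf certifies} $i$ iff $T_{\varphi_i}$ has a branch with output {\em true} such that the branch suits $c$, each point queried on it lies on a patch of $t$ or of $a$, and the record received is the one determined by that patch. In that case $T_{\varphi_i}$ outputs {\em true} on every instance that contains the patches of $t$ and $a$. Let $\Lambda(\varphi,c,a)$ list, in any order, all terms that certify some index. Attach one such index to each of them.

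{\em The restriction.} The number of lists is at most $\ell^w\cdot q\cdot(2\ell)^{2q^2}\leq\ell^{w+1+4q^2}$. A random restriction from order $\ell$ to order $m$ is proper with probability greater than $\ell^{-2}$. Since $w+3+4q^2<h/2$, Lemma \ref{quick} gives a proper restriction $\sigma$ such that, for every list and every compatible instance, $\search$ enters Step 3 fewer than $h$ times.

{\em The trees.} The restriction of the new evaluation is the old one followed by $\sigma$. For $\psi\in\Phi_j$, the new tree is $T_\psi^\sigma$. The conditions (E1)--(E3) for these formulas carry over, because a tree that is $w'$-clean is also $w$-clean.

For a disjunction $\varphi$ of depth $j+1$, the new tree $T_\varphi$ acts on $B$ as follows. For each offset $c$ in turn, it explores the points $(o,0)$ and $(o,1)$ of $\sigma(B)$. If both explorations succeed, they yield an anchor $a$, and the tree runs $\search$ on $\sigma(B)$ with the list $\Lambda(\varphi,c,a)$. After all offsets have been handled, it outputs {\em false} if no run has output a term. Otherwise it outputs {\em true}, indicating the index attached to the first term that was output. Only free points are queried, so this is a tree for instances of order $m$. Its depth is at most
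\[q\bigl(2q^2+(h-1)wq^4\bigr)\leq10wq^7\leq w'.\]
The trees for the conjunctions of depth $j+1$ are given by (E2).

{\em Verification of} (E3). If $T_\varphi$ indicates $i$ on $B$, then, by clause 1 of Lemma \ref{correct}, $\sigma(B)$ contains an anchor together with a term that certifies $i$. Hence $T_{\varphi_i}^\sigma$ outputs {\em true} on $B$.

Now suppose that $T_{\varphi_i}^\sigma$ outputs {\em true} on $B$, and that it and $T_\varphi$ are $w'$-clean on $B$. Note that $w'\geq2q$. Let $c$ be an offset suited by the branch that $T_{\varphi_i}$ follows on $\sigma(B)$. By Lemma \ref{fill}, the two initial explorations for $c$ succeed and yield an anchor $a$. By the same lemma, each point queried on the branch lies on a patch over its block that is contained in $\sigma(B)$, and this patch either belongs to $a$ or is plain. Those patches that do not belong to $a$ form a term which certifies $i$. By clause 2 of Lemma \ref{correct}, the run of $\search$ for $c$ outputs a term. So $T_\varphi$ outputs {\em true}.
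\end{proof}

\subsection{The fault can be hidden}\label{shide}

In this subsection and the next, $m\geq2$ and $W\geq1$ are numbers with $k\geq20W^2$.

For $j\in\{1,\ldots,k-1\}$ and $H\subseteq V\setminus\{o\}$, define an instance $B_{j,H}$ of order $m$. Let $\pi_u$ be the transposition of $0$ and $1$ if $u\in H$, and the identity otherwise. Put $p_{uv}=\pi_v\circ\pi_u^{-1}$. For a border vertex $u$, the color of the point $(u,\pi_u(s))$ is
\[\begin{cases}
0 & \mbox{if $s\geq2$;}\\
1-s & \mbox{if $s<2$ and $u$ is one of $(1,0),\ldots,(j,0)$;}\\
s & \mbox{otherwise.}
\end{cases}\]
Conditions (C1) and (C2) hold everywhere, and (C3) fails only at two points over the vertex $(j,0)$.

A {\bf view} is an assignment of records to at most $6W$ points of order $m$. The number $j$ {\bf avoids} a view iff every point of the view lies in a column $i$ with $|i-j|>W$. Since $6W(2W+1)<k-1$, every view is avoided by some $j\in\{1,\ldots,k-1\}$. If $j$ avoids a view, then all points of the view are $W$-safe in every $B_{j,H}$.

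\begin{lem}\label{hide}
Let $\kappa$ be a view, and choose $H$ uniformly at random. The probability that $B_{j,H}$ agrees with $\kappa$ is the same for all $j$ that avoid $\kappa$.
\end{lem}

\begin{proof}
Let $j<j'$ both avoid $\kappa$. Since $12W<k$, there is an $i<k$ such that $\kappa$ has no point in row $i$ or row $i+1$. Let $Q=\{j+1,\ldots,j'\}\times\{0,\ldots,i\}$, and let $H'$ be the symmetric difference of $H$ and $Q$. The map $H\mapsto H'$ is a bijection, so it suffices to show that $B_{j,H}$ and $B_{j',H'}$ give the same records to the points of $\kappa$.

Their pointers differ only on the edges that leave $Q$, and no such edge is incident with the vertex of a point of $\kappa$. The border vertices in $Q$ are $(j+1,0),\ldots,(j',0)$. At these vertices, passing from $H$ to $H'$ exchanges the colors of the names $0$ and $1$, and passing from $j$ to $j'$ exchanges them back. At the other border vertices nothing changes. So the two instances have the same colors.
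\end{proof}

Write $\mu(\kappa)$ for this common probability, and call $\kappa$ {\bf live} iff $\mu(\kappa)>0$. The empty view is live, and so is every subset of a live view.

Suppose that $\kappa$ has fewer than $6W$ points and that $e$ is a further point. Using a $j$ that avoids both, we see that $\mu(\kappa)$ is the sum of the values of $\mu$ on the extensions of $\kappa$ to $e$. Applying this repeatedly, for a view $\kappa$ with at most $5W$ points and a tree $T$ of depth at most $W$ we get
\begin{equation}\label{add}
\mu(\kappa)=\sum_\beta\mu(\kappa\cup\beta),
\end{equation}
where $\beta$ ranges over the branches of $T$ that are consistent with $\kappa$.

\subsection{Every line is true}\label{strue}

Given a refutation, let $\Phi$ be the least set that is closed under subformulas and negation, and contains the disjunction $\bigvee\Gamma$ of each line $\Gamma$ as well as the formulas $\bigvee_{x\leq M}R_{xy}$, $y<M$, for each pigeonhole axiom (\ref{phpax}) used. If the refutation has depth $d$ and size $S$, then $\Phi=\Phi_{d+1}$ and $|\Phi|\leq6S$.

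\begin{lem}\label{noeval}
If $k\geq20W^2$, then this set $\Phi$ has no $W$-evaluation.
\end{lem}

\begin{proof}
Suppose it has one, of order $m$ and with restriction $\sigma$. A view {\bf decides} $\varphi$ iff it includes a branch of $T_\varphi$. It then {\bf makes $\varphi$ true} or {\bf false}, according to the output of that branch. Two facts will be used throughout.

First, by (\ref{add}), a live view with at most $5W$ points has a live extension, with at most $W$ more points, that decides any given formula of $\Phi$. Second, if a live view decides a disjunction and one of its disjuncts, then the two outputs obey the conclusion of (E3). Indeed, some $B_{j,H}$ with $j$ avoiding the view agrees with the view, and both trees are $W$-clean on that instance.

We show, by induction along the refutation, that for each line $\Gamma$ every live branch of $T_{\bigvee\Gamma}$ has the output {\em true}. This is impossible for the last line, because the tree of the empty disjunction has a live branch and no index to indicate.

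Suppose that $\kappa$ is a live branch of $T_{\bigvee\Gamma}$ with the output {\em false}, and that the claim holds for the earlier lines. Then
\begin{equation}\label{star}
\mbox{\em no live extension of $\kappa$ makes a member of $\Gamma$ true.}
\end{equation}
To {\bf consult} an earlier line $\Delta$ means to extend the current live view so that it decides $\bigvee\Delta$, and then also the member of $\Delta$ that is indicated. This adds at most $2W$ points. By the induction hypothesis and (\ref{star}), the resulting view makes a member of $\Delta\setminus\Gamma$ true. We now go through the ways in which $\Gamma$ can be justified. No view will have more than $6W$ points.\medskip

{\em Weakening.} Consulting the premise is already a contradiction.

{\em Cut on $\varphi$.} Consulting both premises makes both $\varphi$ and $\neg\varphi$ true, against (E2).

{\em Introduction of $\bigvee_j\varphi_j$.} Consulting the premise makes some $\varphi_i$ true. A further extension that decides $\bigvee_j\varphi_j$ makes it true, against (\ref{star}).

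{\em Introduction of $\bigwedge_j\varphi_j$.} Extend $\kappa$ to decide this formula. By (\ref{star}) and (E2), the extension makes $\bigvee_j\neg\varphi_j$ true, indicating some $i$. Consulting the $i$th premise makes $\varphi_i$ true and hence $\neg\varphi_i$ false, against (E3).

{\em The axiom $\{X,\neg X\}$.} An extension that decides $X$ contradicts (\ref{star}).

{\em A clause of $\paste(n,k)$.} The clause depends on the records of at most three points, including the point $e$ to which it belongs. Extend $\kappa$ to a live view that covers the counterparts of those of them that are free. By (E1), this view decides all literals of the clause. Take an instance $B$ that agrees with the view and in which its points are $W$-safe. Then $e$ is not faulty in $\sigma(B)$, so one of the literals is true in $\sigma(B)$. The view makes that literal true, against (\ref{star}).

{\em A pigeonhole axiom} (\ref{phpax}). Put $F_x=\bigvee_{y<M}R_{xy}$ and $G_y=\bigvee_{x\leq M}R_{xy}$. Let $a_{xy}$ be the sum of $\mu(\kappa\cup\beta)$ over the branches $\beta$ of $T_{F_x}$ that are consistent with $\kappa$ and indicate $y$. Let $b_{xy}$ be the same sum over the branches of $T_{G_y}$ that are consistent with $\kappa$ and indicate $x$. Since $\neg F_x\in\Gamma$, (\ref{add}) and (\ref{star}) give
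\[\sum_ya_{xy}=\mu(\kappa)\ \mbox{ for each $x$},\qquad\sum_xb_{xy}\leq\mu(\kappa)\ \mbox{ for each $y$}.\]
Consider a live view $\kappa\cup\beta\cup\beta'$, where $\beta$ is a branch of $T_{F_x}$ that indicates $y$, and $\beta'$ is a branch of $T_{G_y}$. Extend it to decide $R_{xy}$. The extension makes $R_{xy}$ true, so $\beta'$ has the output {\em true} and indicates some $x'$. If $x'\neq x$, extend the view further to decide $R_{x'y}$ and the conjunction of $R_{xy}$ and $R_{x'y}$ that belongs to $\Gamma$. Both conjuncts are now true, so, by (E2) and (E3), the conjunction is true. This contradicts (\ref{star}). Hence $x'=x$.

Expanding both $a_{xy}$ and $b_{xy}$ by (\ref{add}) into sums over pairs $\beta,\beta'$, we conclude that $a_{xy}\leq b_{xy}$. Summing over $x$ and $y$ yields $(M+1)\mu(\kappa)\leq M\mu(\kappa)$, which is impossible since $\kappa$ is live.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
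Put $w=\lfloor k^\varepsilon\rfloor$. If $w<2$, there is nothing to prove. So let $w\geq2$, which forces $k\geq2^{1/\varepsilon}$, and suppose that there is a depth-$d$ refutation of size at most $n^{w-1}$. Its set $\Phi$ has at most $n^w$ members.

Put $w_0=w$, $w_{j+1}=(4w_j+1)^9$ and $W=w_{d+1}$. Since $w_j^2\leq w_{j+1}\leq w_j^{30}$, we have $w_1\cdots w_j\leq w_{j+1}$ and $W\leq k^{1/30}$. In particular, $k\geq20W^2$ and $\log n\geq W^2$.

The set $\Phi_0$ of literals has a $w_0$-evaluation of order $n_0=n$, with the identity as its restriction. Suppose that $j\leq d$ and that $\Phi_j$ has a $w_j$-evaluation of order $n_j$, where $|\Phi|\leq n_j^{w_j}$ and $\log n_j\geq(\log n)/(w_1\cdots w_j)$. Then $\log n_j\geq W^2/w_{j+1}\geq w_{j+1}$, so Lemma \ref{round} applies and gives the same statement for $j+1$. In the end we obtain a $W$-evaluation for $\Phi_{d+1}=\Phi$, contrary to Lemma \ref{noeval}.
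\end{proof}

\section{Separation of the theories}\label{ssep}

For a bounded formula $\theta(\vec x)$ and numbers $\vec a$, let $\langle\theta(\vec a)\rangle$ be the propositional formula obtained by expanding the quantifiers into conjunctions and disjunctions, turning the atoms $\alpha(t)$ into variables, and replacing all other atoms by their truth values. We rely on the Paris--Wilkie translation \cite{PW85}; see also \cite[Section 9.1]{Kra95}.

\begin{fact}\label{pw}
Suppose that $\theta$ is bounded, and that $\forall\vec x\,\theta(\vec x)$ is provable in $\ido(\alpha)$ together with some additional $\Pi_1(\alpha)$ axioms. Then the formulas $\langle\theta(\vec a)\rangle$ have Frege proofs of constant depth, and of size polynomial in $\max(\vec a,2)$, from translations of numerical instances of the additional axioms.
\end{fact}

\begin{lem}\label{transl}
Let $f$ and $g$ be exponents, and suppose that $\ido(\alpha)+\php+\Omega[f]$ proves $\paste[g]$. Then there are numbers $d$ and $c$ such that, for all $n\geq2$, $\paste(n,g(n))$ has a depth-$d$ refutation of size at most $n^{f(n)^c}$.
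\end{lem}

\begin{proof}
Write $\paste[g]$ as $\forall n\,(n\geq2\to\theta(n))$ with $\theta$ bounded. Let $F(x)=x^{f(x)}$, and let $F^j$ be the $j$-fold iterate of $F$. For each fixed $j$, the relation $N=F^j(n)$ is expressed by a $\Delta_0$ formula. We claim that, for some $j$,
\begin{equation}\label{parikh}
\ido(\alpha)+\php\ \vdash\ \forall n\forall N\,\bigl(n\geq2\wedge N=F^j(n)\to\theta(n)\bigr).
\end{equation}
Otherwise, by compactness, this theory has a model with an element $n\geq2$ for which $\theta(n)$ fails and all $F^j(n)$ exist. Consider the initial segment of the elements bounded by some $F^j(n)$. It is closed under addition and multiplication because $f\geq2$, and under $F$ because $f$ is nondecreasing. Bounded formulas have the same meaning in the segment as in the model. So the segment satisfies $\ido(\alpha)+\php+\Omega[f]$ and $\neg\theta(n)$, a contradiction.

Apply Fact \ref{pw} to (\ref{parikh}), with $N=F^j(n)$. The following have derivations of constant depth and of size polynomial in $N$: the translation of the antecedent, which is true and has no variables; the translation of each instance of $\php$ that is used, from a pigeonhole axiom (\ref{phpax}); and the negation of $\langle\theta(n)\rangle$, from the clauses of $\paste(n,g(n))$. After replacing any variables foreign to $\paste(n,g(n))$ by a constant, we obtain a refutation of constant depth and size $N^{O(1)}$.

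Finally, the second condition on exponents gives $f(F^i(n))\leq f(n)^{O(1)}$ for each fixed $i$. Since $N$ is $n$ raised to the power $\prod_{i<j}f(F^i(n))$, we have $N^{O(1)}\leq n^{f(n)^c}$ for a suitable $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
1. Let $F$ be as above. Since $f$ is nondecreasing, $F^c(x)\geq x^{f(x)^c}\geq x^{g(x)}$ for $x\geq1$. So $c$ applications of $\Omega[f]$ give $\Omega[g]$.

2. The sentence is $\paste[g]$. It is provable in $\ido(\alpha)+\Omega[g]$ by Theorem \ref{upper}. Suppose that it is also provable in $\ido(\alpha)+\php+\Omega[f]$. Take $d\geq1$ and $c$ from Lemma \ref{transl}, and put $\varepsilon=30^{-(d+2)}$ and $C=(c+2)/\varepsilon$. By hypothesis there is an $n$ such that $k=g(n)$ exceeds $f(n)^C$. Since $2^C<k\leq|n|+2$, we have $\log n\geq3$, and hence $k\leq\log n+3\leq(\log n)^2$. So Theorem \ref{lower} applies. But
\[k^\varepsilon-2>f(n)^{c+2}-2\geq f(n)^c,\]
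so the refutation supplied by Lemma \ref{transl} is smaller than Theorem \ref{lower} permits.
\end{proof}

\section{Final remarks}

The Induction rule of $\cla$ allows any number of quantifier alternations and limits only the lengths of the moves and of the induction \cite{JapI,JapII}. Theorem \ref{main} shows that a limit on the lengths of numbers is a real limit on what induction can prove. In Theorem \ref{upper} the crucial induction formula has one existential quantifier, over numbers of length about $k^2|n|$. However slowly $k$ grows, no fixed number of alternating quantifiers of length $O(|n|)$ can take its place.

The result has definite limits. It is relativized, and the question for $\ido$ and $\ido+\Omega_1$ without $\alpha$ remains open. It does not separate any time or space classes. Nor do our sentences distinguish the instances of $\cla$ itself, which all contain Peano arithmetic. The method also cannot decide whether $\ido(\alpha)$ proves the weak pigeonhole principle, since our evaluations make even the full pigeonhole principle true. What it does show is that the bounded consequences of $\Omega_1$ are not exhausted by pigeonhole principles, weak or otherwise.

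We have made no attempt to optimize $\varepsilon$. The true size of the smallest depth-$d$ refutations of $\paste(n,k)$ is not determined by our bounds.

\appendix

\section{Proof of Lemma \ref{quick}}\label{app}

We are given $h\geq1$, $m\geq hwq^4$, $\ell\geq(2m)^{2q^5}$ and a list $\Lambda$. The permutations $\pi_u$ of $[\ell]$ and the colors $b_s$ are uniform and independent. Let $\rho$ consist of the frozen sheets with their labels. Both compatibility and the behavior of $\search$ depend on the restriction only through $\rho$. Call $\rho$ {\bf bad} iff $\search$ enters Step 3 at least $h$ times on some compatible instance.

\subsection{Placing the open patches on sheets}

For each bad $\rho$, fix one such run. For $i=1,\ldots,h$, let $t_i$ be the term with which Step 3 is entered for the $i$th time, let $O_i$ be the set of patches of $t_i$ that are open at that moment, and pick one patch $P_i\in O_i$. For $i<h$, let $E_i$ be the set of patches that are added to the explored ones in that step.

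The patches in $E_i$ cover the points of $O_i$. Each of them is contained in the instance and has a point outside the previously explored patches, so it is disjoint from those patches. The patches in $O_{i'}$ with $i'>i$ are disjoint from the patches in $E_i$, because they are open. Consequently:
\begin{enumerate}[label={\bf(\roman*)}]
\item The patches in $O_1\cup\ldots\cup O_h$ are pairwise disjoint.
\item If a point of a patch in $E_i$ lies on a patch in some $O_{i'}$, then $i'=i$.
\end{enumerate}

Call a point {\bf relevant} iff it lies on a patch in some $O_i$ or $E_i$. All relevant points are free, and there are at most $hwq^4\leq m$ of them. We assign to each of them a {\bf target label} in $[m]$, in a way that depends only on $\rho$. The points of $P_i$ get the label $i-1$. Each of the other patches in $O_1\cup\ldots\cup O_h$ gets a new label of its own, at least $h$, which is shared by its points. Each remaining relevant point also gets a new label of its own, at least $h$. This is consistent by (i), and there are enough labels. Different relevant points over the same vertex receive different labels.

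Let $\mathcal G$ be the event that $\rho$ is bad, that every relevant point lies on the sheet with its target label, and that, for each patch in $O_1\cup\ldots\cup O_h$ that has a color, the sheet with its target label has that color. The last requirement makes sense because the patches of a term are plain.

Given $\rho$, each $\pi_u$ maps $[m]$ onto the free names over $u$ by a uniformly random bijection. These bijections and the colors $b_0,\ldots,b_{m-1}$ are independent. The event $\mathcal G$ prescribes at most $hwq^4$ values of the bijections and at most $hw$ colors. Therefore
\begin{equation}\label{low}
\Pr[\mathcal G]\ \geq\ (2m)^{-hwq^4}\cdot\Pr[\rho\mbox{ is bad}].
\end{equation}

\subsection{Recovering the sheets with labels \texorpdfstring{$0,\ldots,h-1$}{0,...,h-1}}

Let $\mathcal S$ consist of the set of all $\ell$ sheets, together with the labels of only those sheets whose labels are $h,\ldots,m-1$. Given $\mathcal S$, the remaining labels are distributed uniformly among the other $\ell-m+h$ sheets. We describe a decoder which receives $\mathcal S$ and a piece of {\bf advice} and which, when $\mathcal G$ holds and the advice is right, finds the sheets with labels $0,\ldots,h-1$.

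At the start of its $i$th round, the decoder knows $E_1,\ldots,E_{i-1}$. It {\bf accepts} a patch iff the patch belongs to one of these sets, or else is disjoint from all patches in them and is part of one of the $\ell$ sheets, with that sheet's color.

Every accepted patch is possible at the moment when $\search$ chooses $t_i$. Indeed, such a patch is explored, or is part of a frozen sheet, or consists of free points outside the explored patches. On the other hand, every patch of $t_i$ is accepted. This is clear for the explored patches and for the parts of frozen sheets, and it holds for the open ones by $\mathcal G$. Hence $t_i$ is the first term of $\Lambda$ all of whose patches are accepted, and the decoder finds it.

The advice now says which patch of $t_i$ is $P_i$. The sheet through $P_i$ is the one with label $i-1$. If $i<h$, the advice goes on to describe $E_i$. For each of its at most $wq^2$ patches it gives the block, which is the block of one of the patches of $t_i$, and then the target label and the color of each point. By (ii), each of these labels is $i-1$ or at least $h$. So the decoder knows the sheets concerned, and can recover the names of the points. This completes the round.

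The number of possible pieces of advice for one round is at most
\[w\cdot\bigl(1+w(2m)^{q^2}\bigr)^{wq^2}\ \leq\ (2m)^{1+wq^2(q^2+1)}\ \leq\ (2m)^{2wq^4}.\]
For fixed advice, the output of the decoder is determined by $\mathcal S$. The probability that it lists the sheets with labels $0,\ldots,h-1$ correctly is therefore at most $(\ell-m)^{-h}$. Hence
\begin{equation}\label{high}
\Pr[\mathcal G]\ \leq\ (2m)^{2hwq^4}\,(\ell-m)^{-h}.
\end{equation}

Since $w<q/4$, we have $(2m)^{3wq^4}\leq\ell^{3/8}$. Also $\ell-m\geq\ell/2\geq\ell^{7/8}$. Combining (\ref{low}) and (\ref{high}),
\[\Pr[\rho\mbox{ is bad}]\ \leq\ \left(\frac{(2m)^{3wq^4}}{\ell-m}\right)^{h}\ \leq\ \ell^{-h/2}.\]
This proves the lemma.\qed

\end{document}
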